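\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\inner}[2]{\left\langle#1,#2\right\rangle}

\newtheorem{mtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Convex translators in slab regions]{A short proof of the existence of convex translators in slab regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bourni, Langford and Tinaglia that every vertical slab of width greater than $\pi$ in $\R^{n+1}$, $n\geq2$, is the smallest slab containing some strictly convex translator. We add a small zeroth order term to the translator equation, after which convexity, width, speed and completeness each follow by differentiating at an extremum. Neither geometric measure theory nor a convexity theorem of Spruck--Xiao type is needed.
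\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A hypersurface $\Sigma\subset\R^{n+1}$ with unit normal $\nu$ and mean curvature $H=\Div\nu$ is called a \emph{translator} if
\begin{equation}\label{eq:translator}
H=-\inner{\nu}{e_{n+1}}\,.
\end{equation}
This says that the hypersurfaces $\Sigma+te_{n+1}$ move by mean curvature flow. The basic example is the Grim Reaper, the graph of $-\log\cos x$ over $(-\frac\pi2,\frac\pi2)$. Its product with $\R^{n-1}$, the Grim hyperplane, is a convex translator in a slab of width $\pi$.

By work of X.-J.~Wang \cite{Wang}, a convex translator is either an entire graph or confined to a slab. Wang also found strictly convex examples of the second kind, without determining their widths. Bourni, Langford and Tinaglia \cite[Theorem 1]{BLT} showed that every width greater than $\pi$ occurs. Our purpose is to give a simpler proof of their theorem. Write
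\[
S^{n+1}_\theta:=\{(x,y,z)\in\R\times\R^{n-1}\times\R:|x|<\tfrac\pi2\sec\theta\}\,.
\]

\begin{mtheorem}[Convex translators of prescribed width]\label{thm:main}
Let $n\geq2$ and $\theta\in(0,\frac\pi2)$. There is a complete, strictly convex translator $\Sigma\subset\R^{n+1}$ such that $S_\theta^{n+1}$ is the smallest slab containing $\Sigma$.
\end{mtheorem}

Here \emph{strictly convex} means that $\Sigma$ bounds a convex set and has positive definite second fundamental form. Like the examples in \cite{BLT}, the translator we obtain is even in $x$ and rotationally symmetric in $y$. We do not discuss the second theorem of \cite{BLT}, which concerns asymptotics.

The proof in \cite{BLT} takes a limit of solutions of Dirichlet problems for \eqref{eq:translator}. Compactness comes from a blow-up analysis of area minimizing currents and from Allard's regularity theorems. A rotated Angenent oval shows that the boundaries escape to infinity. Convexity is proved afterwards, by extending to higher dimensional symmetric hypersurfaces the theorem of Spruck and Xiao \cite{SX} that complete mean convex translators in $\R^3$ are convex.

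Hoffman, Ilmanen, Mart\'in and White \cite{HIMW} independently proved existence, and also uniqueness, when $n=2$. They too obtain convexity from \cite{SX}. In higher dimensions they construct families of translating graphs over each slab of width greater than $\pi$, but the construction does not yield convexity (see the discussion in \cite{BLTsurvey}). Further convex translators in slabs were found in \cite{BLTpoly}, using the ancient pancake and the differential Harnack inequality.

One difficulty with the Dirichlet problem for \eqref{eq:translator} is that its solutions do not inherit convexity from the domain. Li, Liu, Ma and Qiu \cite{LLMQ} have recently shown that even their sublevel sets can fail to be convex. We therefore change the equation. The graph of a function $u$ is a translator precisely when $Q[u]=1$, where
\[
Q[u]:=\tr\big(a(Du)D^2u\big)\,,\qquad a(p):=I-\frac{p\otimes p}{1+|p|^2}\,.
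\]
We fix an explicit convex subsolution $g$ and solve instead
\begin{equation}\label{eq:DP}
\begin{cases}
Q[u]=1+\e(u-g)&\text{in }\ \Omega_\e:=\{g<\e^{-3}\}\,,\\
\hfill u=g\hfill&\text{on }\ \partial\Omega_\e\,.
\end{cases}
\end{equation}
The solutions obey a gradient estimate which is independent of $\e$. After normalization, they therefore subconverge on the whole slab to a solution of $Q[u]=c$ for some constant $c\geq1$ (\S\ref{sec:compactness}). The right hand side of \eqref{eq:DP} is increasing in $u$ and concave in the position, and this makes the solutions convex up to an error of order $\e$ (\S\ref{sec:convexity}). Two barriers made from the Grim Reaper show that $c=1$ and that the limit is complete (\S\ref{sec:barriers}). The proof is concluded in \S\ref{sec:existence}. It is the same in all dimensions, and it quotes only textbook elliptic theory and the strong maximum principle.

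Several of the ingredients are borrowed. The function $g$ is the subsolution of \cite[\S4]{BLT}. Altschuler and Wu \cite{AW} used a vanishing zeroth order term to produce translators, of initially unknown speed, with prescribed contact angle. The comparison of $\inner{\nu}{e_{n+1}}$ with an affine function in Lemma \ref{lem:gradient} adapts an idea of Spruck and Xiao \cite{SX}, which also serves in \cite{BLT,HIMW} to rule out a loss of width. Lemma \ref{lem:convexity} is a variant of Korevaar's concavity maximum principle \cite{Korevaar}; see \cite{BS} for other approximate versions of it. To our knowledge, the use of \eqref{eq:DP} to obtain convexity and the prescribed width together is new.

\section{Compactness}\label{sec:compactness}

Throughout, we abbreviate
\[
s:=\sec\theta\,,\quad \tau:=\tan\theta\,,\quad b:=\tfrac\pi2s\,,\quad S:=(-b,b)\times\R^{n-1}\,,
\]
so that $s^2=1+\tau^2$, and we denote points of $S$ by $X=(x,y)$. A function on $S$ is called \emph{symmetric} if it depends only on $|x|$ and $|y|$. Since $a(p)$ is positive definite,
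\begin{equation}\label{eq:touch}
Du=Dv\ \text{ and }\ Q[u]\leq Q[v]\ \text{ at an interior maximum of }u-v\,.
\end{equation}

Define $g:S\to\R$ by $g(x,y):=\gamma(x)+h(|y|)$, where
\[
\gamma(x):=-s^2\log\cos\frac xs\qquad\text{and}\qquad h(r):=\tau^2\log\cosh\frac r\tau\,.
\]
This function is smooth, symmetric and convex, it has compact sublevel sets, and $g\geq g(0)=0$. So the domains $\Omega_\e$ are smooth, bounded and convex, and they exhaust $S$ as $\e\to0$.

\begin{lemma}\label{lem:g}
On $S$ we have $1\leq Q[g]\leq n$, $|D_yg|\leq\tau$ and
\[
\frac1{\sqrt{1+|Dg|^2}}\geq\ell(x):=\frac1s\left(1-\frac{|x|}b\right).
\]
\end{lemma}
\begin{proof}
We have $\gamma'=s\tan\frac xs$ and $h'=\tau\tanh\frac r\tau$. Hence $0\leq h'\leq\min\{\tau,r\}$ and
\begin{equation}\label{eq:ODE}
\gamma''=1+\frac{(\gamma')^2}{s^2}\,,\qquad h''=1-\frac{(h')^2}{\tau^2}\,.
\end{equation}
It follows that $|D_yg|\leq\tau$ and that
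\[
1+|Dg|^2=s^2\gamma''-\tau^2h''\leq s^2\sec^2\frac xs\,.
\]
This gives the last claim, since $\cos\frac xs\geq1-\frac{|x|}b$. For $r=|y|>0$, substituting $1+(h')^2=s^2-\tau^2h''$ and $1+(\gamma')^2=s^2\gamma''-\tau^2$ gives
\begin{align*}
Q[g]&=\frac{(1+(h')^2)\gamma''+(1+(\gamma')^2)h''}{1+|Dg|^2}+(n-2)\frac{h'}r\\
&=1+\frac{\gamma''h''}{1+|Dg|^2}+(n-2)\frac{h'}r\,.
\end{align*}
Both fractions in the last line lie in $[0,1]$.
\end{proof}

We use the Leray--Schauder existence theorem in the following form (\cite[Theorem 13.8]{GT}, applied to $u-k$, together with Schauder regularity). Let $\Omega$ be a smooth bounded domain, $F$ a smooth function on $\overline\Omega\times\R$ and $k$ a constant. Suppose that the solutions $u\in C^\infty(\overline\Omega)$ of
\[
Q[u]=\sigma F(X,u)\ \text{ in }\Omega\,,\qquad u=k\ \text{ on }\partial\Omega
\]
are bounded in $C^1(\overline\Omega)$, uniformly in $\sigma\in[0,1]$. Then there is such a solution for $\sigma=1$.

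\begin{lemma}\label{lem:DP}
For each $\e>0$, problem \eqref{eq:DP} has a unique solution $u_\e\in C^\infty(\overline\Omega_\e)$. It is symmetric, and it satisfies $|Du_\e|\leq|Dg|$ on $\partial\Omega_\e$ and
\begin{equation}\label{eq:basic}
0\leq u_\e-g\leq\frac{n-1}\e\,,\qquad|D_yu_\e|\leq\tau\qquad\text{in }\ \overline\Omega_\e\,.
\end{equation}
\end{lemma}
\begin{proof}
Set $k:=\e^{-3}$, and suppose that $Q[u]=\sigma(1+\e(u-g))$ in $\Omega_\e$ and $u=k$ on $\partial\Omega_\e$. If $\sigma=0$ then $u\equiv k$, so let $\sigma\in(0,1]$. At a negative minimum of $u-g$ we would have $1\leq Q[g]\leq Q[u]<\sigma$, by \eqref{eq:touch}. Thus $u\geq g$. Then $Q[u]>0$, so $u$ has no interior maximum. We conclude that $g\leq u\leq k$, with equality on the boundary. At each boundary point, therefore, $Du=tDg$ for some $t\in[0,1]$.

Differentiating the equation along a unit vector $e$ gives
\[
a^{ij}(Du)(u_e)_{ij}+\frac{\partial a^{ij}}{\partial p_l}(Du)\,u_{ij}\,(u_e)_l=\sigma\e(u_e-g_e)\,.
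\]
So $u_e\leq g_e$ at an interior maximum of $u_e$. Since $u_e\leq|g_e|$ on the boundary, we obtain
\[
\max_{\overline\Omega_\e}u_e\leq\max_{\overline\Omega_\e}|g_e|\,.
\]
This completes the $C^1$ bound, so a solution exists for $\sigma=1$. Taking $e\perp e_1$ shows that $|D_yu|\leq\tau$.

Now let $\sigma=1$. At an interior maximum of $u-g$ we have $1+\e(u-g)\leq Q[g]\leq n$, which proves the remaining inequality in \eqref{eq:basic}. By \eqref{eq:touch}, the difference of two solutions has no positive maximum. So the solution is unique, and hence symmetric.
\end{proof}

\begin{lemma}[Gradient estimate]\label{lem:gradient}
In $\overline\Omega_\e$ we have $\sqrt{1+|Du_\e|^2}\leq1/\ell(x)$.
\end{lemma}
\begin{proof}
Write $u=u_\e$, $\eta:=(1+|Du|^2)^{-1/2}$ and $f:=1+\e(u-g)$. The graph of $u$ has downward unit normal $\nu=\eta\,(Du,-1)$ and mean curvature $H=f\eta$. The tangential part $V=e_{n+1}+\eta\nu$ of $e_{n+1}$ has horizontal component $\eta^2Du$. Let $\nabla$, $\Delta$ and $A$ denote the connection, Laplacian and second fundamental form of the graph. The standard identities $\Delta x=-H\inner{\nu}{e_1}$ and $\Delta\nu=\nabla H-|A|^2\nu$ give
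\[
\Delta x=-f\eta^2u_x=-f\nabla_Vx\qquad\text{and}\qquad\Delta\eta=-\nabla_V(f\eta)-|A|^2\eta\,.
\]
As $\ell$ is affine for $x>0$, it follows that
\begin{equation}\label{eq:Jacobi}
(\Delta+f\nabla_V)(\eta-\ell)=-|A|^2\eta-\e\eta^3\inner{Du}{Du-Dg}\quad\text{where }x>0\,.
\end{equation}

Suppose that $\eta-\ell$ has a negative minimum over $\overline\Omega_\e$, attained at $X=(x,y)$. By symmetry we may take $x\geq0$. By Lemma \ref{lem:g}, $|Du|>|Dg|$ at $X$. So $X\notin\partial\Omega_\e$, by Lemma \ref{lem:DP}. Also $x\neq0$, since on $\{x=0\}$ we have $|Du|=|D_yu|\leq\tau$ and hence $\eta\geq1/s=\ell(0)$. Thus \eqref{eq:Jacobi} holds at $X$, where its left side is non-negative and its right side is negative. This is a contradiction.
\end{proof}

Set $v_\e:=u_\e-u_\e(0)$.

\begin{corollary}\label{cor:limit}
Along some sequence $\e\to0$, the functions $v_\e$ converge in $C^\infty_{\mathrm{loc}}(S)$ to a symmetric function $v:S\to\R$. It satisfies $v(0)=0$, $|D_yv|\leq\tau$ and $Q[v]=c$ for some constant $c\in[1,n]$.
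\end{corollary}
\begin{proof}
By Lemma \ref{lem:gradient}, the $v_\e$ are bounded in $C^1$ on each compact subset of $S$, and by \eqref{eq:basic}, $1\leq Q[v_\e]\leq n$. Bounds for $|v_\e|$, $|Dv_\e|$ and $|Q[v_\e]|$ imply interior $C^{1,\alpha}$ bounds for some $\alpha>0$ \cite[Theorem 13.6]{GT}. We may then apply the interior Schauder estimates to
\[
Q[v_\e]=c_\e+\e(v_\e-g)\,,\qquad c_\e:=1+\e u_\e(0)\in[1,n]\,,
\]
to bound all derivatives locally. Now pass to a subsequence along which $v_\e$ and $c_\e$ converge.
\end{proof}

From now on, $v$ and $c$ denote this limit and this constant.

\section{Convexity}\label{sec:convexity}

We apply Korevaar's two-point argument with an extra factor $1+\delta$. This factor takes care of the boundary, because $g$ is much larger there than $u_\e-g$. In the interior it does little harm, because
\begin{equation}\label{eq:monotone}
a(tp)\leq a(p)\qquad\text{for all }\ t\geq1\ \text{ and }\ p\in\R^n\,.
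\end{equation}

\begin{lemma}[Approximate convexity]\label{lem:convexity}
Set $\delta:=2n\e^2$. For all $X,Y\in\overline\Omega_\e$,
\[
v_\e\left(\frac{X+Y}2\right)\leq(1+\delta)\frac{v_\e(X)+v_\e(Y)}2+2n^2\e\,.
\]
\end{lemma}
\begin{proof}
Write $u=u_\e$ and $Z=\frac{X+Y}2$. Given a function $w$ on $\overline\Omega_\e$, set
\[
\Cc[w](X,Y):=w(Z)-(1+\delta)\frac{w(X)+w(Y)}2\,.
\]
Then $\Cc$ is linear and $\Cc[1]=-\delta$. Since $g$ is convex and non-negative,
\[
\Cc[g]\leq-\frac\delta2\big(g(X)+g(Y)\big)\leq0\,.
\]

We claim that $\Cc[u]\leq\delta/\e$. Let $(X,Y)$ be a maximum point of $\Cc[u]$ on $\overline\Omega_\e\times\overline\Omega_\e$. If $X$ or $Y$ lies on $\partial\Omega_\e$ then, by \eqref{eq:basic},
\[
\Cc[u]=\Cc[u-g]+\Cc[g]\leq\frac{n-1}\e-\frac{\delta}{2\e^3}<0
\]
at $(X,Y)$. Otherwise $X$, $Y$ and $Z$ are interior points, and the first derivatives of $\Cc[u]$ vanish:
\[
Du(X)=Du(Y)=:p\,,\qquad Du(Z)=(1+\delta)p\,.
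\]
Set $M:=\frac12(D^2u(X)+D^2u(Y))$. The second derivatives of $\Cc[u]$ in the directions $(\xi,-\xi)$ and $(\xi,\xi)$ are non-positive for all $\xi\in\R^n$. These two facts say, respectively, that
\[
M\geq0\qquad\text{and}\qquad D^2u(Z)\leq(1+\delta)M\,.
\]
Together with \eqref{eq:monotone}, they yield
\begin{align*}
Q[u](Z)&\leq(1+\delta)\tr\big(a((1+\delta)p)M\big)\\
&\leq(1+\delta)\tr\big(a(p)M\big)=(1+\delta)\frac{Q[u](X)+Q[u](Y)}2\,.
\end{align*}
So, by \eqref{eq:DP}, we have at $(X,Y)$
\[
0\geq\Cc\big[Q[u]\big]=-\delta+\e\,\Cc[u]-\e\,\Cc[g]\geq-\delta+\e\,\Cc[u]\,.
\]
This proves the claim. Since $u(0)\leq(n-1)/\e$, we conclude that
\[
\Cc[v_\e]=\Cc[u]+\delta u(0)\leq\frac{n\delta}\e=2n^2\e\,.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:convex}
We have $v_\e\geq-2n^2\e$. The limit $v$ is non-negative and convex.
\end{corollary}
\begin{proof}
For the first claim take $Y=-X$ and use the symmetry of $v_\e$. Letting $\e\to0$ shows that the continuous function $v$ is non-negative and midpoint convex.
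\end{proof}

\section{Barriers}\label{sec:barriers}

We next determine the speed $c$ and show that the graph of $v$ is complete. For the speed, we touch $v$ from above by a barrier which lives on a slightly narrower slab.

\begin{lemma}\label{lem:speed}
The constant $c$ is equal to $1$.
\end{lemma}
\begin{proof}
Given $\lambda\in(0,1)$ and $\beta>0$, consider
\[
\varphi(x,y):=\lambda\gamma(x/\lambda)+\beta|y|^2\qquad\text{for }\ |x|<\lambda b\,.
\]
Since $|D_yv|\leq\tau$, the function $v-\tau|y|$ is bounded above on $\{|x|\leq\lambda b\}$. So $v-\varphi$ tends to $-\infty$ as $|x|\to\lambda b$ or $|y|\to\infty$, and it has an interior maximum. At that point $|D_y\varphi|=|D_yv|\leq\tau$, and hence
\[
a^{11}(D\varphi)=1-\frac{\varphi_x^2}{1+|D_y\varphi|^2+\varphi_x^2}\leq\frac{s^2}{s^2+\varphi_x^2}\,.
\]
On the other hand, \eqref{eq:ODE} gives $\varphi_{xx}=\frac{s^2+\varphi_x^2}{\lambda s^2}$. Since $D^2\varphi$ is diagonal and $a\leq I$, we deduce from \eqref{eq:touch} that
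\[
c=Q[v]\leq Q[\varphi]\leq\frac1\lambda+2(n-1)\beta\,.
\]
Letting $\lambda\to1$ and $\beta\to0$ gives $c\leq1$. We already know that $c\geq1$.
\end{proof}

For completeness, we touch $v_\e$ from below by a small multiple of $\gamma$.

\begin{lemma}\label{lem:complete}
We have $v(x,y)\to\infty$ as $|x|\to b$, uniformly in $y$.
\end{lemma}
\begin{proof}
Set $\mu:=1/(2ns^2)$. By \eqref{eq:ODE},
\[
Q[\mu\gamma]=\frac{\mu\,(1+(\gamma')^2/s^2)}{1+\mu^2(\gamma')^2}\to\frac1{\mu s^2}=2n\qquad\text{as }\ |x|\to b\,.
\]
Choose $x_0\in(0,b)$ such that $Q[\mu\gamma]>n$ when $|x|>x_0$.

The function $v_\e-\mu\gamma$ vanishes at the origin. On $\partial\Omega_\e$ it is at least $(1-\mu)\e^{-3}-(n-1)\e^{-1}$, which is positive for small $\e$. Its minimum over $\overline\Omega_\e$ is then attained at an interior point. There $Q[\mu\gamma]\leq Q[v_\e]\leq n$, so $|x|\leq x_0$. By Corollary \ref{cor:convex}, the minimum is therefore at least $-2n^2\e-\mu\gamma(x_0)$. In the limit,
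\[
v(x,y)\geq\mu\big(\gamma(x)-\gamma(x_0)\big)\qquad\text{on }\ S\,.\qedhere
\]
\end{proof}

\section{Existence}\label{sec:existence}

We can now prove Theorem \ref{thm:main}, in the following more precise form.

\begin{theorem*}
The hypersurface $\Sigma:=\graph v$ is a complete, strictly convex translator, and $S^{n+1}_\theta$ is the smallest slab containing it.
\end{theorem*}
\begin{proof}
By Corollary \ref{cor:limit} and Lemma \ref{lem:speed}, $\Sigma$ is a translator. By Lemma \ref{lem:complete}, it is a closed subset of $\R^{n+1}$. So it is complete and bounds the epigraph of $v$, which is convex by Corollary \ref{cor:convex}.

Clearly $\Sigma\subset S\times\R=S_\theta^{n+1}$. By Lemma \ref{lem:complete}, the convex hull of $\Sigma$ contains a vertical ray, so any slab containing $\Sigma$ is vertical. Since $\Sigma$ projects onto $S$, such a slab contains $S^{n+1}_\theta$.

It remains to show that the smallest principal curvature $\kappa\geq0$ of $\Sigma$ is positive. We first find one point where this holds. Suppose that $v(0,\cdot)\equiv0$. Then every affine function supporting $v$ is bounded above on $\{x=0\}$, and so is independent of $y$. Thus $D_yv\equiv0$, and the equation $Q[v]=1$ reads $(\arctan v_x)_x=1$. This is impossible on an interval of length $2b>\pi$. So the convex radial function $v(0,\cdot)$ is not constant, and therefore tends to infinity with $|y|$. By convexity and symmetry, $v(x,y)\geq v(0,y)$. In view of Lemma \ref{lem:complete}, the set $K:=\{v\leq1\}$ is thus a compact subset of $S$. For small $\beta>0$, the function $v-\beta|X|^2$ is positive on $\partial K$ and zero at the origin. It therefore has an interior minimum in $K$. There $D^2v\geq2\beta I$, and so $\kappa>0$.

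To conclude, we use the strong maximum principle in the usual way. On a translator, Simons' identity takes the form
\[
(\Delta+\nabla_V)A=-|A|^2A\,,
\]
where $V$ is again the tangential part of $e_{n+1}$. Given $P\in\Sigma$, choose a unit vector $\xi$ at $P$ with $A(\xi,\xi)=\kappa(P)$ and extend it by parallel transport along geodesics from $P$. The function $\psi:=A(\xi,\xi)$ is smooth near $P$ and satisfies
\[
\psi\geq\kappa\,,\qquad\psi(P)=\kappa(P)\,,\qquad(\Delta+\nabla_V)\psi(P)\leq0\,.
\]
Calabi's form of the strong maximum principle \cite{Calabi} states that a continuous function on a connected manifold which has such an upper support function at every point is constant if it attains its minimum. So if $\kappa$ vanished at one point, it would vanish everywhere. Hence $\kappa>0$ on $\Sigma$.
\end{proof}

\begin{remark}
As observed in \cite{BLT}, the other widths are accounted for. The Grim hyperplane has width $\pi$, and the bowl soliton \cite{AW} is entire. A complete convex translator $\Sigma$ in $\{|x|\leq b'\}$ with $b'<\frac\pi2$ must be a vertical hyperplane, as one sees by reversing the barrier of Lemma \ref{lem:speed}. Indeed, $\Sigma$ would otherwise have a point with $H>0$, and so would lie above a non-vertical hyperplane. Take
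\[
\varphi:=-\lambda\log\cos(x/\lambda)-\beta|y|^2\,,\qquad\tfrac2\pi b'<\lambda<1\,,\quad\beta>0\,.
\]
Then $z-\varphi$ attains its minimum on $\Sigma$. Near a minimum point $\Sigma$ is a graph, so \eqref{eq:touch} gives $1\geq Q[\varphi]\geq\lambda^{-1}-2(n-1)\beta$. This is false for small $\beta$.
\end{remark}

\end{document}
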